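\documentclass[a4paper,USenglish,cleveref]{lipics-v2021}

\title{Short Proofs for Equilibria and Rational Synthesis with \texorpdfstring{$\omega$}{ω}-Automatic Preferences}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc[500]{Theory of computation~Automata over infinite objects}
\keywords{Games on graphs, automatic relations, Nash equilibria, rational synthesis}

\nolinenumbers
\hideLIPIcs

\usepackage{tikz}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\players}{\mathcal{P}}
\newcommand{\game}{\mathcal{G}}
\newcommand{\aut}[1]{\mathcal{#1}}
\newcommand{\bsigma}{\bar{\sigma}}
\newcommand{\out}[1]{\langle #1 \rangle}
\newcommand{\pspace}{\textsf{PSPACE}}

\begin{document}

\maketitle

\begin{abstract}
This paper gives shorter proofs of the main results of Bruyère, Filiot, Grandmont, and Raskin on multiplayer games with $\omega$-automatic preferences: Nash equilibrium existence, with or without thresholds, and cooperative rational synthesis are \pspace-complete, and non-cooperative rational synthesis is $\Sigma^1_1$-hard for two players. For the latter, a strategy of the leader is read as a list of rows of tiles, and two preference rules make it a solution exactly when the rows form a recurring tiling. For the upper bounds, constraints are absorbed into preferences, and the one remaining problem is solved with a single parity game and Ramsey's theorem.
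\end{abstract}

\section{Introduction}
\label{section:intro}

In a game played on a graph, the interests of a player can be described by saying which plays they prefer to which. Such a relation is \emph{$\omega$-automatic} when a deterministic parity automaton recognizes it by reading two plays in lockstep. Games with these preferences were introduced in~\cite{BGR25}. The basic questions are whether a \emph{Nash equilibrium} (NE) exists, and whether a leader can secure a good outcome when the other players answer with an equilibrium. The second question is \emph{rational synthesis}. It is called cooperative when one good answer suffices~\cite{FKL10}, and non-cooperative when every answer must be good~\cite{KPV16}.

Bruyère, Filiot, Grandmont, and Raskin~\cite{BFGR26} settled these questions. They proved that NE existence, its variant with thresholds, and cooperative synthesis are \pspace-complete, and that non-cooperative synthesis is $\Sigma^1_1$-hard with two players.

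\subparagraph*{Contributions}
We reprove these statements in full (\cref{thm:ne,thm:rs}), lower bounds included, without using any result of~\cite{BFGR26,BGR25}. The zero-sum and verification problems of~\cite{BFGR26} are not revisited.

The largest simplification concerns \emph{undecidability}. The reduction of~\cite{BFGR26} starts from a recurrent Post correspondence problem. It uses two families of branches, four preference rules, and an automaton that buffers the images of two morphisms, and its correctness rests on two infinite systems of word equations. We start from recurring tilings instead. The arena consists of the tiles and two more vertices, there are two rules, and the automaton remembers one tile. A strategy of the leader is a list of rows, and the absence of an equilibrium is, row by row, the definition of a recurring tiling.

For the \emph{upper bounds}, the proof of~\cite{BFGR26} builds alternating automata for zero-sum values, adapts them to consistent values, and intersects them with each other and with the constraints. It then invokes a translation to nondeterministic automata. We observe that a constraint is itself a preference relation (\cref{lem:veto}), so only plain NE existence has to be decided. We do this with one parity game (\cref{lem:game}) and a direct algorithm (\cref{prop:membership}). Neither values nor results on alternating automata are needed.

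\subparagraph*{Related work}
Several ingredients come from~\cite{BFGR26}. Our parity game is a compact form of the acceptance game of their alternating automaton, and \cref{lem:game} uses the same classical idea of punishing the first deviator. From their undecidability proof we keep the empty preference of the leader, the follower who selects a branch by waiting, and the test of recurrence on the play that waits forever. The \pspace{} lower bounds for NEs are due to~\cite{BGR25}. Our proof of them compares a word with a run on it, as in~\cite[Appendix~A]{BFGR26}.

Storing one line of a recurring tiling in each infinite word is the method used by Fortin, Kuijer, Totzke, and Zimmermann for HyperLTL satisfiability~\cite{FKTZ21}. Extra players are used to remove constraints on equilibria in~\cite{BBMU15}, with a different gadget. Writing a memoryless strategy along a word is standard in alternation elimination~\cite{DK08}, and the Ramsey argument is that of Büchi~\cite{Buchi62} and of Sistla, Vardi, and Wolper~\cite{SVW87}. The subclass of $\omega$-recognizable preferences has since been studied in~\cite{BGMR26}.

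\section{Preliminaries}
\label{section:preliminaries}

This section fixes the model, which is that of~\cite{BFGR26}, and lists the classical results that we use.

An \emph{arena} is a finite directed graph $(V,E)$ without dead ends, together with a finite set $\players$ of players and a partition $(V_i)_{i\in\players}$ of $V$. Player~$i$ \emph{owns} $V_i$, which may be empty. \emph{Plays} and \emph{histories} are the infinite and the finite paths. A \emph{lasso} is a play $\pi=\mu\nu^\omega$, given by $\mu$ and $\nu$, and we write $|\pi|=|\mu\nu|$.

A \emph{game} $\game$ is an arena with a relation $\mathord{\prec_i}\subseteq V^\omega\times V^\omega$ for each player, where $x\prec_i y$ means that $i$ prefers $y$ to $x$. This relation is given by a complete deterministic parity automaton (DPW) $\aut{A}_i=(Q_i,q^i_0,\delta_i,\alpha_i)$ over $V\times V$. We have $x\prec_i y$ when the largest priority $\alpha_i(q)$ occurring infinitely often in the run on $(x_0,y_0)(x_1,y_1)\cdots$ is even. Despite the notation, $\prec_i$ need be neither transitive nor irreflexive.

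A \emph{strategy} $\sigma_i$ chooses a successor after each history ending in $V_i$, and a play is \emph{consistent} with $\sigma_i$ if it follows these choices. Fix an initial vertex $v_0$. A profile $\bsigma=(\sigma_i)_{i\in\players}$ determines a single play $\out{\bsigma}$ from $v_0$, its \emph{outcome}. We write $\bsigma_{-i}$ for the strategies of the players other than $i$. Player~$i$ has a \emph{profitable deviation} if $\out{\bsigma}\prec_i\out{\tau_i,\bsigma_{-i}}$ for some strategy $\tau_i$, possibly $\sigma_i$ itself. Equivalently, $\out{\bsigma}\prec_i\rho$ for some play $\rho$ from $v_0$ consistent with $\bsigma_{-i}$. The profile is an \emph{NE} if no player has a profitable deviation.

Besides Savitch's theorem $\textsf{NPSPACE}=\pspace$~\cite{Savitch70}, we use the following four facts.
\begin{description}
\item[Memoryless determinacy~\cite{EJ91,Zielonka98}.] In a parity game with countably many positions, finitely many priorities, and no dead ends, each player has a memoryless strategy that wins from all positions from which this player can win.
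\item[Ramsey's theorem~\cite{Ramsey30}.] If the pairs $m<n$ of positive integers are colored with finitely many colors, then there is an infinite set whose pairs all have the same color.
\item[Non-universality~\cite{SVW87}.] It is \pspace-hard to decide whether a nondeterministic Büchi automaton rejects some infinite word.
\item[Recurring tilings~\cite{Harel85}.] Let $T$ be a finite set of tiles, $H,K\subseteq T\times T$, and $t_*\in T$. For \emph{rows} $r,r'\in T^\omega$, say that $r'$ \emph{fits on} $r$ if $(r(k),r(k+1))\in H$ and $(r(k),r'(k))\in K$ for all $k\geq 0$. A \emph{recurring tiling} is a sequence of rows $r_1,r_2,\dots$ such that $t_*$ occurs infinitely often in $r_1$ and each $r_{n+1}$ fits on $r_n$. Given $(T,H,K,t_*)$, deciding whether one exists is $\Sigma^1_1$-hard.
\end{description}

\section{Nash Equilibria}
\label{section:nash}

In this section, we study the following two problems.

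\begin{problem}[NE existence and NE threshold]
Let $\game$ be a game with initial vertex $v_0$. The \emph{NE existence problem} asks whether $\game$ has an NE. The \emph{NE threshold problem} also takes a lasso $\pi^i$ from $v_0$ for each player~$i$, and asks for an NE $\bsigma$ with $\pi^i\prec_i\out{\bsigma}$ for all $i$.
\end{problem}

We first turn thresholds into preferences. For a player~$i$ and a lasso $\pi$, define the \emph{veto relation}
\[
\mathsf{Veto}_i(\pi)=\{(x,y)\in V^\omega\times V^\omega \mid \pi\not\prec_i x\}.
\]

\begin{lemma}\label{lem:veto}
The relation $\mathsf{Veto}_i(\pi)$ is accepted by a DPW with $|\pi|\cdot|Q_i|$ states. A player with this preference has no profitable deviation from $\bsigma$ if and only if $\pi\prec_i\out{\bsigma}$.
\end{lemma}

\begin{proof}
The DPW keeps track of a position in the lasso and runs $\aut{A}_i$ on $(\pi,x)$, with all priorities raised by one. Since the relation ignores $y$, every strategy of the player is a profitable deviation if $\pi\not\prec_i\out{\bsigma}$, and none is otherwise.
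\end{proof}

We now describe NE outcomes by a parity game between \emph{Deviator} and \emph{Coalition}. Let
\[
S=\{(i,u,q)\mid i\in\players,\ u\in V\cup\{\star\},\ q\in Q_i\}
\qquad\text{and}\qquad
I=\{(i,\star,q_0^i)\mid i\in\players\}.
\]
In a state $(i,u,q)$, the deviating player is $i$, and $u$ is the current vertex of the deviation, with $\star$ meaning that it has not yet left the outcome. The state has priority $\alpha_i(q)$. It belongs to Coalition if $u\in V\setminus V_i$, and to Deviator otherwise. For an edge $e=(v,v')$, the \emph{$e$-moves} are:
\begin{itemize}
\item $(i,\star,q)\to(i,u',\delta_i(q,(v,v)))$, where either $u'=\star$, or $v\in V_i$ and $u'\neq v'$ is a successor of $v$;
\item $(i,u,q)\to(i,u',\delta_i(q,(v,u)))$, where $u\in V$ and $u'$ is a successor of $u$.
\end{itemize}
For a play $\pi$ from $v_0$, the parity game $\mathcal{H}(\pi)$ has positions $\mathbb{N}\times S$. It has an edge from $(n,s)$ to $(n+1,s')$ for each $(\pi_n,\pi_{n+1})$-move $s\to s'$, and $(n,s)$ has the owner and priority of $s$. The initial positions are those of $\{0\}\times I$. Coalition wins an infinite path if the largest priority occurring infinitely often is odd.

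\begin{lemma}\label{lem:game}
A play $\pi$ from $v_0$ is an NE outcome if and only if Coalition wins $\mathcal{H}(\pi)$ from all initial positions.
\end{lemma}

\begin{proof}
A path from $(0,(i,\star,q^i_0))$ spells a play $\rho$ through its components $u$, where $\star$ at level $n$ is read as $\pi_n$. This is a bijection between these paths and the plays that either equal $\pi$ or first leave $\pi$ by a move of player~$i$. The same holds for finite paths and histories. The components $q$ form the run of $\aut{A}_i$ on $(\pi,\rho)$, so Coalition wins the path exactly when $\pi\not\prec_i\rho$.

Let $\bsigma$ be an NE with outcome $\pi$. From $(0,(i,\star,q^i_0))$, Coalition applies $\bsigma_{-i}$ to the history spelled so far. Every resulting play $\rho$ is consistent with $\bsigma_{-i}$, hence $\pi\not\prec_i\rho$ and Coalition wins.

Conversely, fix a winning strategy of Coalition, and define $\bsigma$ as follows. After a prefix of $\pi$, follow $\pi$. Any other history from $v_0$ first leaves $\pi$ by a move of a unique player~$i$, and is thus spelled by a unique path from $(0,(i,\star,q^i_0))$. If it ends outside $V_i$, play the vertex that Coalition chooses after this path, and otherwise play arbitrarily. Then $\out{\bsigma}=\pi$. A play $\rho$ from $v_0$ consistent with $\bsigma_{-i}$ can only leave $\pi$ by a move of player~$i$. It is therefore spelled by a path that follows the winning strategy, so $\pi\not\prec_i\rho$.
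\end{proof}

\begin{proposition}\label{prop:membership}
The NE existence problem is in \pspace.
\end{proposition}

\begin{proof}
A \emph{step} is a pair $(e,f)$, where $e\in E$ and $f$ selects an $e$-move from each state of Coalition. An infinite word of steps whose edges form a play $\pi$ from $v_0$ describes $\pi$ together with a memoryless strategy of Coalition in $\mathcal{H}(\pi)$. Call the word \emph{winning} if this strategy wins from all initial positions. By \cref{lem:game} and memoryless determinacy, an NE exists if and only if a winning word exists.

The \emph{summary} $M(e,f)$ of a step consists of the triples $(s,c,s')$ such that $c$ is the priority of $s$ and $s\to s'$ is an $e$-move, selected by $f$ if $s$ belongs to Coalition. We extend summaries to non-empty finite words by
\[
M(xy)=\{(s,\max(c,d),s'')\mid (s,c,s')\in M(x)\text{ and }(s',d,s'')\in M(y)\text{ for some }s'\}.
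\]
A summary thus records the endpoints and the largest priority of each path segment that the strategy allows. Hence, for a word describing a play from $v_0$ and cut into non-empty finite blocks $x_0x_1x_2\cdots$, we have:
\begin{quote}
$(*)$ the word is not winning if and only if there are triples $(s_j,c_j,s_{j+1})\in M(x_j)$, for $j\geq 0$, with $s_0\in I$ and $\limsup_j c_j$ even.
\end{quote}

Let $w$ be a winning word, with play $\pi$. Color each pair $m<n$ by $(\pi_m,M(w[m,n)))$, where $w[m,n)=w_m\cdots w_{n-1}$. Ramsey's theorem gives $0<n_1<n_2<\cdots$ whose pairs all have the same color. Put $x=w[0,n_1)$ and $y=w[n_1,n_2)$. As $\pi_{n_1}=\pi_{n_2}$, the edges of $xy^\omega$ form a play. The blocks $x,y,y,\dots$ have the same summaries as the blocks of $w$ cut at $n_1,n_2,\dots$, so $xy^\omega$ is winning by $(*)$.

It therefore suffices to guess $x$ and $y$ one step at a time, checking that the edges of $x$ form a path from $v_0$ and that those of $y$ continue it with a cycle. We store only the current step, two vertices, and the two summaries, each of at most $|S|^3$ triples. Finally, view $M(y)$ as a graph on $S$ with edges labeled by priorities. By $(*)$, $xy^\omega$ is not winning exactly when this graph has a cycle whose largest label is even and that is reachable from some $s$ with $(s_0,c,s)\in M(x)$ and $s_0\in I$. This can be tested in polynomial time, and Savitch's theorem completes the proof.
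\end{proof}

\begin{theorem}\label{thm:ne}
The NE existence problem and the NE threshold problem are \pspace-complete.
\end{theorem}

\begin{proof}
Given thresholds $\pi^i$, add for each $i$ a new player who owns no vertex and has preference $\mathsf{Veto}_i(\pi^i)$. By \cref{lem:veto}, the NEs of the new game are the NEs of $\game$ that meet the thresholds. So \cref{prop:membership} gives both upper bounds.

For hardness, let $\aut{B}$ be a nondeterministic Büchi automaton with alphabet $\Sigma$, states $Q$ disjoint from $\Sigma$, and initial state $q_0$. A single player owns the complete graph, with loops, on $\Sigma\cup Q$, and starts at $q_0$. Let $x\prec_1 y$ if $x_n\notin\Sigma$ for some $n\geq1$, or if $y$ is an accepting run of $\aut{B}$ on $x_1x_2\cdots$. A DPW for $\prec_1$ stores the last letter of $y$ as long as $y$ is a run, and a failure state afterwards. It moves to a sink when it reads some $x_n\notin\Sigma$ with $n\geq 1$. This sink and the accepting states of $\aut{B}$ have priority~$2$, and all other states have priority~$1$.

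With one player, the NE outcomes are the plays to which no play from $q_0$ is preferred. Here they are the words $q_0w$ with $w\in\Sigma^\omega$ rejected by $\aut{B}$. So an NE exists if and only if $\aut{B}$ is not universal. Every play is preferred to the lasso $q_0^\omega$, so with this threshold the same reduction applies to the NE threshold problem.
\end{proof}

\section{Rational Synthesis}
\label{section:synthesis}

We now single out player~$0$, the \emph{leader}, who commits to a strategy $\sigma_0$. A profile that contains $\sigma_0$ is a \emph{$\sigma_0$-fixed NE} if no player other than the leader has a profitable deviation.

\begin{problem}[NE rational synthesis]
Let $\game$ be a game with initial vertex $v_0$, and let $\pi$ be a lasso from $v_0$.
\begin{itemize}
\item The \emph{cooperative} problem asks for a strategy $\sigma_0$ such that some $\sigma_0$-fixed NE $\bsigma$ satisfies $\pi\prec_0\out{\bsigma}$.
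\item The \emph{non-cooperative} problem asks for a strategy $\sigma_0$ such that every $\sigma_0$-fixed NE $\bsigma$ satisfies $\pi\prec_0\out{\bsigma}$.
\end{itemize}
In both cases, the task is to decide whether such a strategy exists.
\end{problem}

\begin{theorem}\label{thm:rs}
Cooperative NE rational synthesis is \pspace-complete. Non-cooperative NE rational synthesis is $\Sigma^1_1$-hard, and hence undecidable, even with two players.
\end{theorem}

\begin{proof}[Proof (Cooperative case)]
Replace $\prec_0$ by $\mathsf{Veto}_0(\pi)$. By \cref{lem:veto}, a profile $\bsigma$ is an NE of the new game exactly when it is a $\sigma_0$-fixed NE of $\game$ with $\pi\prec_0\out{\bsigma}$. Conversely, NE existence reduces to the cooperative problem by adding a leader with no vertex and with preference $V^\omega\times V^\omega$, the threshold being any lasso. Both bounds now follow from \cref{thm:ne}.
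\end{proof}

\begin{figure}[t]
\centering
\begin{tikzpicture}[->,>=stealth,semithick]
\node[draw,rectangle,minimum size=7mm] (h) at (0,0) {$\#$};
\node[draw,circle,minimum size=7mm] (d) at (2,0) {$\diamond$};
\node[draw,dashed,rounded corners,minimum height=9mm,minimum width=12mm] (t) at (4.3,0) {$T$};
\path (-1,0) edge (h)
      (h) edge[loop above] (h)
      (h) edge (d)
      (d) edge (t)
      (t) edge[loop right] (t);
\end{tikzpicture}
\caption{The arena for the non-cooperative case. Player~$1$ owns $\#$, and the leader owns $\diamond$ and the clique $T$.}
\label{fig:arena}
\end{figure}

\begin{proof}[Proof (Non-cooperative case)]
Let $(T,H,K,t_*)$ be an instance of the recurring tiling problem. We use the arena of \cref{fig:arena}. Player~$1$ owns the initial vertex $\#$, whose successors are $\#$ and $\diamond$. The leader owns $\diamond$ and the tiles, and can move from each of these vertices to any tile. Let $\prec_0$ be empty and $\pi=\#^\omega$. Then $\sigma_0$ is a solution if and only if there is no $\sigma_0$-fixed NE. The relation $\prec_1$ consists of the following pairs, for $r,r'\in T^\omega$ and $n\geq 1$:
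\begin{align*}
\#^\omega &\prec_1 \#{\diamond}\,r && \text{if $t_*$ occurs infinitely often in $r$,}\\
\#^n{\diamond}\,r &\prec_1 \#^{n+1}{\diamond}\,r' && \text{if $r'$ fits on $r$.}
\end{align*}

This relation is accepted by a DPW with $O(|T|)$ states. Indeed, the two kinds of pairs are read as
\begin{gather*}
(\#,\#)\,(\#,\diamond)\,(\#,r(0))\,(\#,r(1))\cdots\\
(\#,\#)^n\,(\diamond,\#)\,(r(0),\diamond)\,(r(1),r'(0))\,(r(2),r'(1))\cdots
\end{gather*}
and the first letter other than $(\#,\#)$ tells them apart. For the first kind, the automaton checks that $(\#,t_*)$ occurs infinitely often. For the second, it holds $r(k)$ in its state when it reads $(r(k+1),r'(k))$, which lets it test both $H$ and $K$.

After the history $\#^n\diamond$, the leader plays alone and writes a row $r_n$. So a strategy $\sigma_0$ yields a sequence of rows $r_1,r_2,\dots$, and every sequence of rows arises in this way. The plays from $\#$ consistent with $\sigma_0$ are
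\[
p_0=\#^\omega\qquad\text{and}\qquad p_n=\#^n{\diamond}\,r_n\quad(n\geq 1),
\]
and player~$1$ can bring about any of them. Among these plays, only $p_{n+1}$ can be preferred to $p_n$. Hence there is no $\sigma_0$-fixed NE if and only if
\[
p_0\prec_1p_1\prec_1p_2\prec_1\cdots.
\]
By the definition of $\prec_1$, this says exactly that $r_1,r_2,\dots$ is a recurring tiling.
\end{proof}

\begin{remark}
As in~\cite{BFGR26}, hardness persists when every strategy of the leader admits an equilibrium answer. Add a vertex $\bot$ with edges $(\#,\bot)$ and $(\bot,\bot)$, keep $\prec_1$, and let $x\prec_0y$ when $y$ visits $\bot$. The new plays $\#^n\bot^\omega$ occur in no pair of $\prec_1$. They are thus $\sigma_0$-fixed NE outcomes for every $\sigma_0$, and they meet the threshold, whereas no $p_n$ does. The solutions are therefore unchanged.
\lipicsEnd
\end{remark}

\section{Conclusion}
\label{section:conclusion}

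We have reproved the main complexity results of~\cite{BFGR26} on equilibria and rational synthesis. The three \pspace-complete problems all reduce to NE existence, where one play is compared with its deviations and a finite summary suffices. In non-cooperative synthesis, every play consistent with the leader's strategy may have to be beaten by another such play. This links infinitely many plays into a chain, and two rules make that chain a tiling. The chain needs infinitely many plays that the preference relation tells apart, so the reduction does not apply to $\omega$-recognizable preferences, the subclass proposed in~\cite{BFGR26} as a candidate for decidability.

\end{document}
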